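\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}

\title{Finding path decompositions and linear arrangements of minimum total size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Interval Completion problem asks for a path decomposition, with one new vertex per bag, that minimizes the sum of the bag sizes. The Minimum Linear Arrangement (MLA) problem asks for a vertex order that minimizes the sum of the edge lengths. Both problems are known to be polynomial on trees. We determine their complexity for every fixed treewidth $k$. Interval Completion can be solved in $n^{O(k^2)}$ time, and MLA in $n^{O(\Delta k^2)}$ time on graphs of maximum degree $\Delta$. Without a degree bound, MLA is NP-complete, already on outerplanar graphs of pathwidth two. We solve it for fixed $k$ in $2^{O(n^{2/3})}$ time, and show that $2^{o(n^{2/3})}$ time is impossible unless the Exponential Time Hypothesis fails.
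\end{abstract}

\section{Introduction}

This paper studies two classical layout problems whose objective is a sum over all positions of the layout. In {\sc Interval Completion} we look for an interval supergraph with as few edges as possible. Equivalently, we minimize the total size of the bags of a path decomposition in which each bag has exactly one new vertex. In sparse matrix computation this is known as profile minimization~\cite{Billionnet}. In {\sc Minimum Linear Arrangement} (MLA) we place the vertices at the positions $1,\ldots,n$ and minimize the total length of the edges. We show that on graphs of bounded treewidth the first problem is polynomial, and that the second is polynomial for bounded degree and NP-complete otherwise. In the NP-complete case we give matching upper and lower bounds of the form $2^{\Theta(n^{2/3})}$, where the lower bound assumes the Exponential Time Hypothesis (ETH).

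Our starting point is the work of Bodlaender and Nederlof~\cite{BN} on small decompositions. They measure a decomposition of fixed width by its number of bags, and prove that minimizing this number takes $2^{\Theta(n/\log n)}$ time for large enough width, assuming the ETH. Thus an additive objective can be hard even when the treewidth is constant. They close by asking about objectives that add up a function of the bag sizes, and note that the known approach for tree decompositions does not seem to carry over to paths. Interval Completion and MLA are the best known additive objectives for path-like layouts.

If the sums are replaced by maxima, the two problems become pathwidth and cutwidth, for which the situation is well understood. On graphs of bounded treewidth, pathwidth is polynomial~\cite{BK}, and cutwidth is polynomial if the degree is bounded too~\cite{TSB}. Cutwidth is NP-complete on series-parallel graphs~\cite{MS}.

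Much less is known about the sums; see~\cite{DPS} for a survey. Both problems are NP-complete~\cite{GJ} and can be solved in $2^n n^{O(1)}$ time~\cite{BFKKT}. On trees, MLA has been known to be polynomial since the 1970s~\cite{Shiloach,Chung}, and Interval Completion is polynomial as well~\cite{KC}. For outerplanar graphs one can find the best arrangement among those without crossings~\cite{FH}, and for series-parallel graphs there is an $O(\Delta^2)$-approximation for MLA~\cite{ESS}. MLA is fixed-parameter tractable in the vertex cover number~\cite{Lokshtanov}. Interval Completion is subexponential in the number of added edges~\cite{BFPP}, which gives $2^{\sqrt{n}\log^{O(1)}n}$ time for bounded treewidth. To our knowledge, neither a polynomial algorithm nor NP-hardness was known for either problem for any fixed treewidth $k\geq 2$.

We solve Interval Completion in $n^{O(k^2)}$ time and MLA in $n^{O(\Delta k^2)}$ time (Theorem~\ref{thm:poly}). For arbitrary degrees we solve MLA in $2^{O(n^{2/3})}$ time when $k$ is fixed, and in $2^{O(n^{5/6})}$ time on planar graphs and on all graphs that exclude a fixed minor (Theorem~\ref{thm:subexp}). The hardness results hold already for graphs that turn into disjoint paths when one vertex is deleted (Theorem~\ref{thm:lower}).

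Our algorithms cut a partial layout into blocks of decreasing density. This device comes from single machine scheduling~\cite{Smith,Sidney,Lawler} and was applied to layouts of rooted trees in~\cite{AH}. Here it plays the role that typical sequences play in~\cite{BK,TSB}. Two further steps give polynomial time. We prove that every cut of an optimal layout has only $O(\Delta k\log n)$ edges, and we show that the lengths of the blocks need not be stored if we guess how many outside edges pass over each block. The exponent $2/3$ is the one that governs convex lattice polygons~\cite{Jarnik,BV}. As in~\cite{BN,BNZ}, our lower bound encodes strings in long thin subgraphs that have to fit together. It is also related in spirit to the hardness of scheduling chains of jobs on two machines~\cite{DLY}.

\section{Preliminaries}

\paragraph{Notation.}
Graphs are simple and undirected, and logarithms have base two. For $G=(V,E)$ we write $n=|V|$ and $m=|E|$, and we assume $n\geq 2$. For $S\subseteq V$, let $\delta(S)$ be the number of edges with exactly one end in $S$. The function $\delta$ is submodular: $\delta(S\cap T)+\delta(S\cup T)\leq\delta(S)+\delta(T)$. If $\pi$ is a linear order, then $\pi(v)$ is the position of $v$, and $\pi|U$ is the restriction of $\pi$ to $U$. A \emph{valley} is a sequence of numbers that is non-increasing up to some entry and non-decreasing from there on.

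\paragraph{Tree decompositions.}
We use the standard definitions; see~\cite[Chapter 7]{Book}. For a graph of treewidth $k$, a tree decomposition of width at most $2k+1$ can be found in $2^{O(k)}n$ time~\cite{Korhonen}. In polynomial time it can be made \emph{nice}: the root and the leaves have empty bags, and each non-leaf node is an introduce, forget or join node. Since constant factors in $k$ do not affect our bounds, we assume that a nice tree decomposition of width at most $k$ is given, with $1\leq k<n$.

\begin{lemma}[see {\cite[Chapter 7]{Book}}]\label{lem:sep}
Let $G$ have treewidth at most $k$ and let $W\subseteq V$. There is a partition $(A,X,B)$ of $V$ with $|X|\leq k+1$ such that no edge joins $A$ to $B$, and $|A\cap W|,|B\cap W|\leq\frac23|W|$.
\end{lemma}

\paragraph{Arrangements.}
We treat both problems as special cases of a single one. An instance consists of a graph $G=(V,E)$ and a set of \emph{arcs}, which are ordered pairs of vertices. An \emph{arrangement} of $U\subseteq V$ is a linear order of $U$ in which every arc with both ends in $U$ points forward. We assume that $V$ has an arrangement.

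\begin{verse}
{\sc Constrained Arrangement}\\
{\bf Given:} A graph $G=(V,E)$ and a set of arcs.\\
{\bf Task:} Find an arrangement $\pi$ of $V$ that minimizes $\cost(\pi)=\sum_{uv\in E}|\pi(u)-\pi(v)|$.
\end{verse}

MLA is the case without arcs. The \emph{treewidth} of an instance is that of the graph formed by the edges and the arcs together. Its \emph{degree} is the maximum degree of $G$, so arcs do not count here. An instance is \emph{shallow} if no vertex has both an incoming and an outgoing arc.

\begin{lemma}\label{lem:ic}
Interval Completion on a graph with $n$ vertices and treewidth $k$ reduces in polynomial time to a shallow instance of {\sc Constrained Arrangement} with $2n$ vertices, degree one and treewidth at most $2k+1$.
\end{lemma}

\begin{proof}
Replace each vertex $v$ by two vertices $v^-,v^+$, joined by an edge and by the arc $(v^-,v^+)$. Replace each original edge $uv$ by the arcs $(u^-,v^+)$ and $(v^-,u^+)$. Doubling the vertices in each bag gives the bound on the treewidth.

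The arrangements are exactly the orders of the endpoints in interval models, with distinct endpoints, of supergraphs $H$ of the given graph. The length of the edge $v^-v^+$ is one more than the number of endpoints strictly inside the interval of $v$. Two intersecting intervals contribute two such incidences, whether they are nested or not, and two disjoint intervals contribute none. So the cost is $n+2|E(H)|$.
\end{proof}

The \emph{level} at a point of an arrangement, between two vertices or at either end, is the number of edges that pass over this point. The \emph{weight} $w(v)$ of a vertex is the number of its edges to earlier vertices minus the number of its edges to later vertices. So the level drops by $w(v)$ when we pass $v$. The cost is the sum over all $v$ of the level just after $v$. Also,
\begin{equation}\label{eq:cost}
\cost(\pi)=\sum_v w(v)\,\pi(v)=\sum_v w(v)\cdot|\{u : \pi(u)<\pi(v)\}|,
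\end{equation}
where the second equality holds because the weights sum to zero.

\paragraph{Blocks.}
A \emph{chain} is a sequence of weighted vertices, and the \emph{density} of a nonempty chain is its average weight. A nonempty chain is a \emph{block} if no nonempty prefix has larger density than the whole chain. Then no nonempty suffix has smaller density. Every chain is split into \emph{its blocks} by repeatedly cutting off the longest prefix of maximum density. The densities of these blocks strictly decrease.

In particular, the blocks of positive weight come first, followed by at most one block of weight zero and then by the blocks of negative weight. Hence, if a chain consists of consecutive vertices of an arrangement, the levels at the boundaries of its blocks form a valley.

The next lemma is a version of the ratio rule of scheduling theory~\cite{Smith,Sidney}.

\begin{lemma}\label{lem:sort}
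Let $X,F_1,\ldots,F_j$ be a partition of $V$ with no edge or arc between different sets $F_i$, and let $\pi$ be an arrangement of $V$. The vertices of $X$ cut $\pi$ into gaps, and in each gap the vertices of each $F_i$ form a chain. Obtain $\pi^*$ by listing, in each gap, the blocks of all these chains by non-increasing density, with ties broken by the index $i$. Then $\pi^*$ is an arrangement, it agrees with $\pi$ on each set $X\cup F_i$, and $\cost(\pi^*)\leq\cost(\pi)$.
\end{lemma}

\begin{proof}
The blocks of one chain have decreasing densities, so they keep their order. Thus $\pi^*$ agrees with $\pi$ on each $X\cup F_i$, every edge and arc keeps its direction, and all weights stay the same.

Two vertices can change their relative order only if they lie in blocks $A$ and $B$ of different chains of the same gap. Let $d_A,d_B$ be the densities of these blocks. We consider the contribution of the pairs in $A\times B$ to the last sum in~\eqref{eq:cost}. Suppose that in $N_A$ of these pairs the vertex of $A$ is the later one, and let $N_B=|A||B|-N_A$. The vertices of $A$ that follow a given vertex of $B$ form a suffix of $A$, whose weight is at least $d_A$ times its length. The same holds with $A$ and $B$ exchanged. So the contribution in $\pi$ is at least
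\[
d_AN_A+d_BN_B\geq|A||B|\min\{d_A,d_B\}.
\]
In $\pi^*$ a block of the larger density entirely precedes the other one, so the contribution equals the right-hand side.
\end{proof}

\section{Arrangements of minimum cost}

\subsection{Dynamic programming with blocks}

For a node $x$ of the tree decomposition, let $X_x$ be its bag, let $V_x$ be the union of the bags in its subtree, and let $F_x=V_x\setminus X_x$. Every edge or arc that meets $F_x$ has both ends in $V_x$. Let $E_x$ be the set of edges that meet $F_x$.

A \emph{partial arrangement} at $x$ is an arrangement $\sigma$ of $V_x$. Its levels, weights and cost are taken with respect to $E_x$. The vertices of $X_x$ cut $\sigma$ into at most $k+2$ \emph{gaps}, which may be empty. The \emph{blocks of $\sigma$} are the blocks of its gaps, numbered from left to right. If $\sigma=\pi|V_x$ for an arrangement $\pi$ of $V$, then each vertex of $F_x$ has the same weight in $\sigma$ as in $\pi$.

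\begin{definition}
Let $T$ be a set of partial arrangements at $x$. A subset $T'\subseteq T$ \emph{represents} $T$ if the following holds. For every optimal arrangement $\pi$ with $\pi|V_x\in T$, there is an optimal arrangement $\pi'$ with $\pi'|V_x\in T'$ that agrees with $\pi$ on $V\setminus F_x$.
\end{definition}

\paragraph{The algorithm.}
We process the nodes from the leaves to the root. At a node $x$ we first form a set $T$ of candidates.
\begin{itemize}
\item \textbf{Leaf.} $T$ contains only the empty arrangement.
\item \textbf{Introduce}, with child $y$ and new vertex $v$. $T$ contains all arrangements obtained by inserting $v$ somewhere in a member of $T_y$.
\item \textbf{Forget}, with child $y$. We let $T=T_y$.
\item \textbf{Join}, with children $y,z$. For all $\sigma_y\in T_y$ and $\sigma_z\in T_z$ that order $X_x$ in the same way, $T$ contains their \emph{sorted merge}. This lists, in each gap, the blocks of $\sigma_y$ and $\sigma_z$ by non-increasing density, with ties broken in favor of $\sigma_y$.
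\end{itemize}
We then store a subset $T_x$ that represents $T$. Two rules for choosing this subset are given in Sections~\ref{sec:poly} and~\ref{sec:subexp}. At the root we output a stored arrangement of minimum cost.

\begin{lemma}\label{lem:dp}
The algorithm outputs an optimal arrangement.
\end{lemma}

\begin{proof}
Call a node \emph{active} if it has been processed and its parent has not. We show that at all times there is an optimal arrangement $\pi$ with $\pi|V_x\in T_x$ for all active nodes $x$. At the end this proves the lemma.

Suppose we process $x$. If $x$ is not a join node, then $\pi|V_x$ is a candidate. If $x$ is a join node, apply Lemma~\ref{lem:sort} to the partition $X_x,F_y,F_z,V\setminus V_x$. This gives an optimal arrangement that agrees with $\pi$ on $V\setminus F_x$ and whose restriction to $V_x$ is the sorted merge of $\pi|V_y$ and $\pi|V_z$, which is a candidate.

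Since $T_x$ represents the candidates, we obtain in both cases an optimal $\pi'$ with $\pi'|V_x\in T_x$ that agrees with $\pi$ on $V\setminus F_x$. For every other node $x'$ that is now active we have $V_{x'}\cap F_x=\emptyset$. So $\pi'|V_{x'}=\pi|V_{x'}\in T_{x'}$.
\end{proof}

\paragraph{Exchanging partial arrangements.}
Both rules rest on the following notions.

\begin{definition}
The \emph{frame} of a partial arrangement $\sigma$ at $x$ consists of the order of $X_x$ and, for each gap, the sequence of levels at the boundaries of its blocks, including the two ends of the gap. A \emph{toll} for a frame assigns an integer $r_i\geq0$ to the $i$-th block, for each $i$, such that these numbers form a valley within each gap. If $\sigma$ has blocks $A_1,\ldots,A_s$, then its \emph{price} under the toll $r$ is
\[
\cost_r(\sigma)=\cost(\sigma)+\sum_{i=1}^s r_i|A_i|.
\]
\end{definition}

The frame fixes the number of blocks in each gap, but not their lengths.

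\begin{lemma}\label{lem:exchange}
Let $\pi$ be an optimal arrangement and let $\sigma=\pi|V_x$. There is a toll $r$ for the frame of $\sigma$ with the following properties.
\begin{enumerate}
\item If $\sigma'$ has the same frame as $\sigma$ and $\cost_r(\sigma')\leq\cost_r(\sigma)$, then there is an optimal arrangement $\pi'$ with $\pi'|V_x=\sigma'$ that agrees with $\pi$ on $V\setminus F_x$.
\item If all levels of all optimal arrangements are at most $\lambda$, then so are the entries of $r$ and the levels in the frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=\pi|(V\setminus F_x)$, with levels and weights taken with respect to $E\setminus E_x$. Apply Lemma~\ref{lem:sort} to the partition $X_x,F_x,V\setminus V_x$. We obtain an optimal arrangement $\pi^*$ that restricts to $\sigma$ and to $\tau$, and in which each gap is a concatenation of whole blocks of $\sigma$ and whole blocks of the corresponding gap of $\tau$.

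Let $r_i$ be the number of edges of $E\setminus E_x$ that pass over the block $A_i$ of $\sigma$ in $\pi^*$. This is the level of $\tau$ at one of its block boundaries. In each gap these levels form a valley and are visited from left to right, so $r$ is a toll. The second property holds because $\pi^*$ is optimal.

Let $\sigma'$ have the same frame, with blocks $A'_1,\ldots,A'_s$. Obtain $\pi'$ from $\pi^*$ by replacing each $A_i$ by $A'_i$. Then $\pi'$ restricts to $\sigma'$ and to $\tau$. Every arc lies in $V_x$ or in $V\setminus F_x$, so $\pi'$ is an arrangement. We compute its cost as the sum over all $v$ of the number of edges passing over the point just after $v$, in four parts.
\begin{itemize}
\item The edges of $E_x$ and the vertices $v\in V_x$ contribute $\cost(\sigma')$.
\item The edges of $E_x$ and a vertex $v\notin V_x$ contribute the level of $\sigma'$ at a block boundary. As the frames are equal, this is the same as in $\pi^*$.
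\item The other edges and the vertices $v\notin F_x$ contribute $\cost(\tau)$, as in $\pi^*$.
\item The other edges and a vertex $v\in A'_i$ contribute $r_i$.
\end{itemize}
Hence $\cost(\pi')-\cost(\pi^*)=\cost_r(\sigma')-\cost_r(\sigma)$, which proves the first property.
\end{proof}

\subsection{The levels of an optimal arrangement}

The number of frames and tolls depends on how high the levels can be. The following bound is the main ingredient of the polynomial algorithms.

\begin{theorem}\label{thm:levels}
In a shallow instance of treewidth at most $k$ and degree at most $\Delta\geq1$, every level of every optimal arrangement is at most $64\Delta(k+1)\log n$.
\end{theorem}

\begin{proof}
Let $\pi$ be optimal. Let $P_t$ be the set of its first $t$ vertices and let $c_t=\delta(P_t)$. Call a set \emph{closed} if it contains the tail of every arc whose head it contains. The sets $P_t$ are closed, and so are unions and intersections of closed sets. We start with an uncrossing argument of the kind used for linked decompositions~\cite{Thomas}.

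\begin{claim}\label{clm:linked}
If $M$ is closed and $P_a\subseteq M\subseteq P_b$, then $\delta(M)\geq\min_{a\leq t\leq b}c_t$.
\end{claim}

\begin{proof}
Suppose not, and choose such a set $M$ with $\delta(M)$ minimum. Then $M\neq P_a$. By submodularity and the choice of $M$, we have $\delta(P_t\cap M)\leq c_t$ and $\delta(P_t\cup M)\leq c_t$ for $a\leq t\leq b$.

Reorder $P_b\setminus P_a$ by putting the vertices of $M$ first, keeping the order within both parts. This gives an arrangement, because $M$ is closed. For $a<t\leq b$, the prefix that now ends with the vertex of old position $t$ is $P_t\cap M$ or $P_t\cup M$. So the level after each vertex does not increase. For the last vertex of $M\setminus P_a$ it strictly decreases, to $\delta(M)$. This contradicts the optimality of $\pi$.
\end{proof}

Put $D=\Delta(k+1)$ and fix $t^*$ with $c_{t^*}$ maximum. For $0\leq h<c_{t^*}$, let $a<t^*<b$ be the indices closest to $t^*$ with $c_a\leq h$ and $c_b\leq h$. We call $W_h=P_b\setminus P_a$ the \emph{window} of height $h$. Consecutive levels differ by at most $\Delta$, so $c_t>h-D$ for all $a\leq t\leq b$.

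\begin{claim}\label{clm:halve}
Let $h'=h+26D<c_{t^*}$. If $|W_{h'}|\geq12(k+1)$, then $|W_{h'}|\leq|W_h|/2$.
\end{claim}

\begin{proof}
Write $W=W_h=P_b\setminus P_a$ and $W'=W_{h'}=P_{b'}\setminus P_{a'}$, so that $a\leq a'<b'\leq b$. Apply Lemma~\ref{lem:sep} to $W'$ in the graph formed by the edges and arcs, to get a partition $(A,X,B)$. Both $A$ and $B$ contain at least $|W'|/3-(k+1)\geq|W'|/4$ vertices of $W'$.

Let $\alpha_t$ be the number of edges inside $A$ that leave $P_t$, and define $\beta_t$ in the same way for $B$. Then $\alpha_t+\beta_t\leq c_t$. At most $D$ edges meet $X$, so
\begin{equation}\label{eq:mixed}
\delta(S)\leq\alpha_s+\beta_t+D\qquad\text{whenever } S\cap A=P_s\cap A\text{ and }S\cap B=P_t\cap B.
\end{equation}
Let $\alpha,\beta$ be the minima of $\alpha_t,\beta_t$ over $a\leq t\leq b$. Let $\alpha'\geq\alpha$ and $\beta'\geq\beta$ be their minima over $a'\leq t\leq b'$.

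Let $X^-$ be the set of vertices of $X$ without incoming arcs. As the instance is shallow, the other vertices of $X$ have no outgoing arcs. It follows that for all $s,t\in\{a,\ldots,b\}$ the set
\[
M=P_a\cup(P_s\cap A)\cup(P_t\cap B)\cup(P_b\cap X^-)
\]
is closed. Choose $s,t$ with $\alpha_s=\alpha$ and $\beta_t=\beta$. Claim~\ref{clm:linked} and~\eqref{eq:mixed} give $\alpha+\beta>h-2D$. The same argument for $W'$ gives $\alpha'+\beta'>h'-2D$. On the other hand, $\alpha+\beta_a\leq c_a\leq h$ and $\alpha_b+\beta\leq c_b\leq h$. Therefore
\begin{equation}\label{eq:three}
\beta_a<\beta+2D,\qquad\alpha_b<\alpha+2D,\qquad(\alpha'-\alpha)+(\beta'-\beta)>24D.
\end{equation}

Now reorder $W$ as follows: first $W\cap X^-$, then $W\cap A$, then $W\cap B$, and finally the rest of $W\cap X$. Each part keeps its old order. The result is an arrangement. Using~\eqref{eq:mixed} and~\eqref{eq:three}, we compare the old and the new level after each $v\in W$. Let $t$ be the old position of $v$.
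\begin{itemize}
\item If $v\in A$, the new level is at most $\alpha_t+\beta_a+D<\alpha_t+\beta+3D$. The old level was at least $\alpha_t+\beta$, and at least $\alpha_t+\beta'$ if $v\in W'$.
\item If $v\in B$, the new level is at most $\alpha_b+\beta_t+D<\alpha+\beta_t+3D$. The old level was at least $\alpha+\beta_t$, and at least $\alpha'+\beta_t$ if $v\in W'$.
\item If $v\in X$, the new level is at most $h+D$, and the old level was more than $h-D$.
\end{itemize}
So the cost changes by at most
\[
3D|W|-(\beta'-\beta)|A\cap W'|-(\alpha'-\alpha)|B\cap W'|\leq3D|W|-6D|W'|.
\]
Since $\pi$ is optimal, the right-hand side is not negative.
\end{proof}

Suppose that $c_{t^*}>26Dj+12D$ for an integer $j\geq0$. As $c_{t^*}\leq h+\Delta|W_h|$ for every height $h$, each of the windows of height $0,26D,\ldots,26Dj$ has more than $12(k+1)$ vertices. By Claim~\ref{clm:halve}, the last one has at most $n/2^j$ vertices, so $j\leq\log n$. Taking $j=\lfloor\log n\rfloor+1$, we conclude that $c_{t^*}\leq26D(\log n+1)+12D\leq64D\log n$.
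\end{proof}

\subsection{Analysis of the algorithm}\label{sec:poly}

\begin{theorem}\label{thm:poly}
On graphs of treewidth at most $k$, Interval Completion can be solved in $n^{O(k^2)}$ time. On graphs of treewidth at most $k$ and maximum degree $\Delta\geq 1$, MLA can be solved in $n^{O(\Delta k^2)}$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:ic}, it suffices to solve shallow instances of {\sc Constrained Arrangement} in $n^{O(\Delta k^2)}$ time. Let $\lambda=\lfloor64\Delta(k+1)\log n\rfloor$. We select $T_x$ from the candidates as follows.

\begin{quote}
For each frame with levels at most $\lambda$ and each toll $r$ for it with entries at most $\lambda$, keep one candidate with this frame that minimizes $\cost_r$, if there is a candidate with this frame.
\end{quote}

By Theorem~\ref{thm:levels} and Lemma~\ref{lem:exchange}, the kept candidates represent all candidates. So the algorithm is correct by Lemma~\ref{lem:dp}.

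In such a frame, a gap has at most $\lambda$ blocks of positive weight, at most one of weight zero and at most $\lambda$ of negative weight. So both the frame and the toll assign to each gap a valley with at most $2\lambda+2$ entries from $\{0,\ldots,\lambda\}$. A valley consists of two monotone sequences. There are $\binom{\ell+\lambda}{\lambda}$ non-decreasing sequences of length $\ell$ with entries in this range, so there are $2^{O(\lambda)}$ such valleys. Hence the number of pairs of a frame and a toll is at most
\[
(k+1)!\cdot2^{O(k\lambda)}=n^{O(\Delta k^2)}.
\]
This bounds $|T_x|$. Forming the candidates at a node and selecting among them takes time polynomial in this number and in $n$.
\end{proof}

\subsection{Extension to graphs of large degree}\label{sec:subexp}

For large degrees the levels can be high, and we store the lengths of the blocks instead of guessing a toll. The \emph{outline} of a partial arrangement is its frame together with the lengths of its blocks.

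\begin{lemma}\label{lem:outlines}
At each node there are at most $n^{O(k)}\cdot2^{O(L)}$ outlines, where $L=\big((k+2)\,n\,(n+m)\big)^{1/3}$.
\end{lemma}

\begin{proof}
There are $n^{O(k)}$ choices for the order of the bag and the levels at the left ends of the gaps. Describe each block by a triple $(g,p,q)$, where $g\in\{1,\ldots,k+2\}$ is the number of its gap, $p\geq1$ is its length and $q\in\mathbb{Z}$ is its total weight. The blocks in a gap have strictly decreasing densities $q/p$. So the triples are distinct, and the \emph{set} of triples determines the rest of the outline.

Put $M=n+m$. Over this set we have $\sum p\leq n$ and $\sum|q|\leq2M$. Give a triple the value $e^{-Lp/n-L|q|/M}$. The product of the values in our set is then at least $e^{-3L}$. The sum of these products over all finite sets of triples is at most $e^Z$, where $Z$ is the sum of the values of all triples. By summing geometric series,
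\[
Z\leq(k+2)\cdot\frac nL\cdot\Big(1+\frac{2M}{L}\Big)=\frac{L^2}{M}+2L\leq4L.
\]
The last step uses $L\leq2M$. So there are at most $e^{7L}$ possible sets.
\end{proof}

\begin{theorem}\label{thm:subexp}
MLA can be solved in $n^{O(k)}\cdot2^{O((kn(n+m))^{1/3})}$ time on graphs of treewidth at most $k$. This is $2^{O(n^{2/3})}$ for fixed $k$, and $2^{O(n^{5/6})}$ on graphs that exclude a fixed minor.
\end{theorem}

\begin{proof}
For each outline, keep one candidate of minimum cost. If two candidates have the same outline, then under every toll their prices differ by the same amount as their costs. So the kept candidates represent all candidates, by Lemma~\ref{lem:exchange}. Lemmas~\ref{lem:dp} and~\ref{lem:outlines} give the first statement. For the second, a graph of treewidth $k$ has at most $kn$ edges. A graph that excludes a fixed minor has $O(n)$ edges, and its treewidth is $O(\sqrt n)$ by~\cite{AST}.
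\end{proof}

\section{Lower bounds}

In this section we prove that the degree bound in Theorem~\ref{thm:poly} is needed, and that the exponent $2/3$ in Theorem~\ref{thm:subexp} is the right one.

\begin{theorem}\label{thm:lower}
MLA is NP-complete on graphs that become a disjoint union of paths after deleting one vertex. If it can be solved on these graphs in $2^{o(n^{2/3})}$ time, then the ETH fails.
\end{theorem}

These graphs are outerplanar and have pathwidth at most two.

\subsection{An intermediate problem}

\begin{verse}
{\sc 2-in-4 Satisfiability}\\
{\bf Given:} A set of variables and $N$ clauses, each a set of four distinct variables.\\
{\bf Question:} Is there a truth assignment that makes exactly two variables of each clause true?
\end{verse}

The following is standard. We include the reduction to show that it has linear size.

\begin{lemma}\label{lem:sat}
{\sc 2-in-4 Satisfiability} is NP-hard, and has no $2^{o(N)}$ time algorithm unless the ETH fails.
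\end{lemma}

\begin{proof}
By the Sparsification Lemma~\cite{IPZ}, it suffices to reduce from {\sc 3-Satisfiability} with a linear increase in the number of clauses. We first build sets of two or three variables, each of which must contain both truth values. Take a variable for each literal and one further variable $o$. For each pair of opposite literals take the set $\{x,\bar x\}$. For each clause $\ell_1\vee\ell_2\vee\ell_3$ take new variables $y,\bar y$ and the sets $\{y,\bar y\}$, $\{\ell_1,\ell_2,y\}$ and $\{\bar y,\ell_3,o\}$. These three sets can be satisfied exactly when some $\ell_i$ differs from $o$. By symmetry we may assume that $o$ is false, so the system is equivalent to the formula.

Next, replace each set $\{a,b\}$ of size two by $\{a,b,e_1\}$, $\{a,b,e_2\}$, $\{a,b,e_3\}$ and $\{e_1,e_2,e_3\}$, with new variables $e_i$. Finally, add a new variable to each set. A triple contains both truth values exactly when the new variable can be set so that two of the four are true.
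\end{proof}

\subsection{Lower bounds for MLA}

\paragraph{Path gadgets.}
Take an instance of {\sc 2-in-4 Satisfiability} with clauses $1,\ldots,N$, in which every variable occurs. There are $\Theta(Q^2)$ reduced fractions in $(0,1)$ with denominator at most $Q$. So we can choose fractions
\[
1>d_1>d_2>\cdots>d_N>0,\qquad d_c=q_c/p_c,\qquad p_c=O(\sqrt N).
\]
For each variable $x$ we build a path $P_x=(v_1,\ldots,v_\ell)$. It is the concatenation of one \emph{piece} with $p_c$ vertices for each clause $c$ that contains $x$, in increasing order of $c$. Let $d(v)=d_c$ for the vertices $v$ in a piece of clause $c$, and write $d(S)=\sum_{v\in S}d(v)$. For $0\leq i\leq\ell$, put
\[
F(i)=d(v_1)+\cdots+d(v_i),\qquad\varepsilon_x(i)=F(i)-\lfloor F(i)\rfloor\in[0,1).
\]
Note that $\varepsilon_x(i)=0$ at the boundaries of the pieces. Call $v_i$ \emph{marked} if $\lfloor F(i)\rfloor>\lfloor F(i-1)\rfloor$. Then exactly $\lfloor F(j)\rfloor-\lfloor F(i)\rfloor$ of the vertices $v_{i+1},\ldots,v_j$ are marked. The last vertex $v_\ell$ is marked, and $v_1$ is not.

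\paragraph{Construction.}
The graph $G$ consists of the paths $P_x$ and one more vertex $z$. On each path, $z$ is adjacent to the first vertex and to all marked vertices except the last one. We have $n=1+4\sum_cp_c=O(N^{3/2})$.

Put $s_c=2(p_1+\cdots+p_c)$ and $d_{N+1}=0$, and define
\[
K_1=\sum_{c=1}^N(d_c-d_{c+1})\,s_c(s_c+1),\qquad K_2=\sum_x\sum_{i=0}^{|P_x|-1}\varepsilon_x(i).
\]
We show that $G$ has an arrangement of cost at most $K_1+K_2$ if and only if the instance is satisfiable.

For a set $S$ of vertices of $P_x$, call $\delta(S)-d(S)$ the \emph{excess} of $S$. The empty set has excess zero.

\begin{claim}\label{clm:excess}
The suffix $\{v_{i+1},\ldots,v_\ell\}$ of $P_x$ has excess $\varepsilon_x(i)$. Every nonempty subset of $P_x$ that is not a suffix has excess greater than one.
\end{claim}

\begin{proof}
Let $I=\{v_{i+1},\ldots,v_j\}$ with $i<j$, and write $v_0=z$. The edges leaving $I$ are $v_iv_{i+1}$, the edge $v_jv_{j+1}$ if $j<\ell$, and one edge for each marked vertex of $I$ other than $v_\ell$. If $j=\ell$, their number is $F(\ell)-\lfloor F(i)\rfloor$, and the excess is $\varepsilon_x(i)$. If $j<\ell$, their number is $2+\lfloor F(j)\rfloor-\lfloor F(i)\rfloor$, and the excess is $2-\varepsilon_x(j)+\varepsilon_x(i)>1$. The excess of an arbitrary subset is the sum of the excesses of its maximal subpaths.
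\end{proof}

Consider any arrangement $\pi$ of $G$. For $v\neq z$, let $\dist(v)=|\pi(v)-\pi(z)|$. Let $S_v$ consist of $v$ and all vertices that lie beyond $v$, as seen from $z$. The sets $S_v$ correspond to the $n-1$ points between consecutive vertices, so $\cost(\pi)=\sum_v\delta(S_v)$. Each vertex $u\neq z$ lies in $\dist(u)$ of these sets, and no edge joins two different paths. Hence
\begin{equation}\label{eq:split}
\cost(\pi)=\sum_{u\neq z}d(u)\,\dist(u)+\sum_x\sum_{v\neq z}\big(\text{excess of }S_v\cap P_x\big).
\end{equation}

\begin{claim}\label{clm:first}
The first sum in~\eqref{eq:split} is at least $K_1$. Equality holds exactly when, for each $c$, the pieces of the clauses $1,\ldots,c$ fill the $s_c$ nearest positions on each side of $z$.
\end{claim}

\begin{proof}
The sum equals $\sum_c(d_c-d_{c+1})\sum_{u:\,d(u)\geq d_c}\dist(u)$. The inner sum has $2s_c$ terms, and each distance occurs at most twice. So it is at least $s_c(s_c+1)$, with equality exactly in the stated case. All coefficients $d_c-d_{c+1}$ are positive.
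\end{proof}

\begin{claim}\label{clm:second}
The second sum in~\eqref{eq:split} is at least $K_2$. If equality holds, then each path $P_x$ lies entirely on one side of $z$.
\end{claim}

\begin{proof}
Fix $x$. All excesses are nonnegative, so consider only the terms with $v\in P_x$. They belong to $|P_x|$ distinct nonempty subsets $S_v\cap P_x$ of $P_x$. By Claim~\ref{clm:excess}, the $|P_x|$ nonempty suffixes have excess less than one, and all other nonempty subsets have excess greater than one. So these terms add up to at least $\sum_{i<|P_x|}\varepsilon_x(i)$, and equality requires all these subsets to be suffixes. In that case every $S_v$ with $v\in P_x$ contains the last vertex of $P_x$. Thus every $v\in P_x$ lies on the same side as this vertex.
\end{proof}

Suppose that $\cost(\pi)\leq K_1+K_2$. Then equality holds in Claims~\ref{clm:first} and~\ref{clm:second}. Make $x$ true if $P_x$ lies to the left of $z$, and false otherwise. By Claim~\ref{clm:first}, exactly $2p_c$ of the $4p_c$ vertices in the pieces of clause $c$ lie to the left of $z$. So exactly two variables of each clause are true.

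Conversely, take a satisfying assignment. Moving to the left from $z$, lay out for $c=1,\ldots,N$ the two pieces of clause $c$ that belong to its true variables, one after the other and each in path order. Do the same to the right of $z$ with the false variables. By Claim~\ref{clm:first}, the first sum in~\eqref{eq:split} is $K_1$. If $v$ is the vertex $v_{i+1}$ of $P_x$, then $S_v\cap P_x$ is the suffix of excess $\varepsilon_x(i)$. The set $S_v$ meets every other path in the empty set or in a suffix that starts at the boundary of a piece, and these have excess zero. So the second sum is $K_2$.

The graph $G$ and the integer $\lfloor K_1+K_2\rfloor$ can be computed in polynomial time, and MLA is in NP. Since $n=O(N^{3/2})$, an algorithm for MLA with running time $2^{o(n^{2/3})}$ would solve {\sc 2-in-4 Satisfiability} in $2^{o(N)}$ time. Theorem~\ref{thm:lower} now follows from Lemma~\ref{lem:sat}.

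\section{Conclusions}

On graphs of bounded treewidth, the two additive layout problems fall on the same sides of the border between polynomial and NP-complete as pathwidth and cutwidth. A path decomposition of minimum total size, with one new vertex per bag, can be found in polynomial time. This contrasts with the hardness of minimizing the number of bags at a fixed width. MLA is polynomial for bounded degree, and for every fixed treewidth $k\geq2$ its complexity is otherwise $2^{\Theta(n^{2/3})}$, assuming the ETH.

We do not know whether the dependence on $k$ can be removed from the exponent in Theorem~\ref{thm:poly}. For the bottleneck versions this is unlikely: pathwidth was recently shown to be W[1]-hard parameterized by treewidth, and cutwidth parameterized by treewidth plus degree~\cite{Cutwidth26}. For MLA on planar graphs, our results leave a gap between the exponents $2/3$ and $5/6$. It would also be interesting to know whether MLA has a polynomial time approximation scheme on graphs of bounded treewidth.

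Finally, Lemma~\ref{lem:sort} uses that the cost is linear in the levels and that no width bound is imposed. So our method does not apply to the width-bounded $f$-cost problems proposed in~\cite{BN}, and it does not decide the conjecture made there about them.

\end{document}
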